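\documentclass[reqno,12pt]{article}

\title{All the snakes in the Brownian sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\TV}{\mathrm{TV}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\maketitle

\begin{abstract}
The continuum Cori--Vauquelin--Schaeffer mapping builds the Brownian sphere from the Brownian snake. Angel, Jacob, Kolesnik and Miermont inverted this mapping at almost every pair of marked points. We invert it at all pairs simultaneously, and find all the preimages. Almost surely, the sphere is encoded, from every one of its points, by a labeled tree whose lengths are the quadratic variation of its labels. Up to re-rooting and reflection, there are exactly one, two or four such trees. The tree is unique outside a set of Hausdorff dimension $2$, and the points with four trees form a countable dense set.
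\end{abstract}

\section{Introduction}

The {\it Cori--Vauquelin--Schaeffer (CVS) bijection} \cite{CV81,Sch98} encodes a quadrangulation, seen from any one of its vertices, by a plane tree whose labels record distances to that vertex. Its continuum version $\psi$ turns a labeled $\R$-tree into a metric measure space with two marked points: the {\it root} $x^0$, and the {\it base point} $x^1$, where the label is least. When the input is the {\it Brownian snake}, that is, the continuum random tree with Brownian labels, the output is the {\it Brownian sphere} \cite{LG13,Mie13}.

Angel, Jacob, Kolesnik and Miermont \cite{AJKM} proved that $\psi$ has an almost sure inverse. If $x^0,x^1$ are sampled from the area measure, then the marked sphere determines the snake, measurably and up to reflection. Two questions remain. The discrete bijection works at every vertex, so is there a labeled tree at {\it every} base point of the Brownian sphere? And which labeled trees, including those outside a set of full probability, encode a given marked sphere?

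In this work we answer both questions. A tree seen from an arbitrary point has no law, so we replace the Brownian law of the labels by the pathwise property used in \cite{AJKM} to recover lengths. We call a labeled tree a {\it snake} if the length of each of its arcs is the quadratic variation of the labels along that arc. We call $w$ a {\it fork} of $x$ if two geodesics to $x$ run together for some time and then separate at $w$. Let $k(x)$ be the number of forks of $x$.

\begin{thm}\label{T_main}
Let $(X,d,\mu)$ be the Brownian sphere. Almost surely:
\begin{enumerate}[nosep,label=(\roman*)]
\item for every $x\in X$, there is a snake from which the continuum CVS mapping recovers $(X,d,\mu)$ with base point $x$;
\item for every $x\in X$, the number of such snakes, up to re-rooting and reflection, is exactly $2^{k(x)}$, and $k(x)\leq2$;
\item the points with more than one snake form a set of Hausdorff dimension $2$, and those with four form a countable dense set.
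\end{enumerate}
\end{thm}

Theorem~\ref{T_precise} below is a more precise version. It also shows that all these snakes form a compact set, with the H\"older exponents of the Brownian snake and a common H\"older constant. Moreover, the condition on quadratic variation is only a normalization: any labeled tree that encodes $X$ is one of these snakes, with a different metric on the tree.

\subsection{The construction}

The construction in \cite{AJKM} relies on Le Gall's description \cite{LG10} of the geodesics to a typical point. At a point with a fork, the geodesics do not form a tree. At an exceptional point, there is also no a priori reason for the labels to have a quadratic variation. We therefore proceed by approximation, in the following steps.
\begin{enumerate}[nosep]
\item A fork is a tie between two distances. We show that no point has more than two forks, or more than a bounded number of well separated approximate forks.
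\item It follows that the trees at two nearby typical points agree up to a small error, after few cuts.
\item Every small ball contains a base point whose snake is well behaved. Comparing with such a point at each scale gives estimates that are uniform over all typical points.
\item Typical snakes therefore have limits at every point, and these limits encode $X$.
\item By planarity, an encoding is determined by the direction that its geodesics take at each fork. Each choice of directions arises in the limit, from a suitable side.
\end{enumerate}

\subsection{Earlier work on exceptional points}

Angel, Kolesnik and Miermont \cite{AKM17} showed that the cut locus, as a set, varies continuously at typical points, and that any two cut loci agree outside a closed, nowhere dense set of zero measure. Miller and Qian \cite{MQ} proved strong confluence for all geodesics and bounded the size of geodesic stars. Their results are essential inputs here. Mourichoux \cite{Mou25b} encodes the sphere from two random sources by a labeled unicycle. To our knowledge, encodings from all points have not been constructed before.

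We borrow several ideas. Recovering lengths by quadratic variation, and the separation argument in Lemma~\ref{L_shadow}, come from \cite{AJKM}. Breaking ties by perturbing the Gaussian free field is a known technique in Liouville quantum gravity; see for instance \cite{Gwy21}. The identification of the metric in step 4 follows the scheme of Miermont's uniqueness proof \cite{Mie13}.

\subsection{Other Brownian surfaces}

We treat only the sphere. The extension of the almost sure inverse to other Brownian surfaces, proposed in \cite{AJKM}, is not addressed here.

\subsection{Organization of the paper}

Section~\ref{S_prelim} gives the definitions and the known results that we use. Section~\ref{S_fibers} states and discusses Theorem~\ref{T_precise}. Section~\ref{S_forks} carries out step 1, Section~\ref{S_uniform} steps 2 and 3, and Section~\ref{S_proof} steps 4 and 5.

\section{Snakes and the Brownian sphere}\label{S_prelim}

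We write $\ell_x=d(x,\cdot)$. Geodesics have unit speed. Two geodesics from the same point have the same {\it germ} if they share a nondegenerate initial segment.

\subsection{Deterministic encodings}

Times lie in $\bS^1=\R/\Z$, and $[s,t]$ denotes the oriented arc from $s$ to $t$. A continuous function $f:\bS^1\to\R$ codes an $\R$-tree $\cT_f$, the quotient of $\bS^1$ by the pseudometric
\[
d_f(s,t)=f(s)+f(t)-2\max\Big(\min_{[s,t]}f,\min_{[t,s]}f\Big).
\]
The projection is denoted by $p_f$, and the tree is rooted at the minimum of $f$. A {\it chord} of $f$ is a pair $s\neq t$ with $d_f(s,t)=0$.

A {\it labeled tree} is a pair $h=(f,g)$ of continuous functions vanishing at $0$, such that $f\geq0$ and $g$ factors through $\cT_f$. Consider finite chains of times, in which a step from $u$ to $v$ is either an {\it $f$-step}, which is free but requires $d_f(u,v)=0$, or a {\it $g$-step}, which costs $d_g(u,v)$. Let $d_h(s,t)$ be the infimum of the costs of chains from $s$ to $t$. Then $|g(s)-g(t)|\leq d_h(s,t)\leq d_g(s,t)$. The continuum CVS mapping $\psi$ sends $h$ to the isometry class of $\bS^1/\{d_h=0\}$, equipped with the image of Lebesgue measure and marked at the images of $0$ and of $\operatorname{argmin}g$.

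Quadratic variation must be defined without reference to a parametrization. For a continuous real function $b$ on a compact interval, put
\[
\TV_\eps(b)=\sup_{t_0<\dots<t_n}\sum_{i=1}^n\big(|b(t_i)-b(t_{i-1})|-\eps\big)_+,
\qquad v_\eps(b)=\sqrt{\eps\,\TV_\eps(b)}.
\]
For Brownian motion run for time $L$, $v_\eps^2\to L$ almost surely as $\eps\to0$ \cite{LM13}. A labeled tree is a {\it snake} if, along every arc of $\cT_f$, $v_\eps(g)^2$ converges to the length of the arc. Two properties follow directly from the definition.
\begin{enumerate}[nosep,label=(T\arabic*)]
\item The value of $\TV_\eps$ on a concatenation of two paths exceeds the sum of their values by an amount in $[0,\eps]$. It is zero on a path of oscillation at most $\eps$.
\item If $|b-b'\circ\tau|\leq\kappa$ with $\tau$ nondecreasing, then $\TV_{\eps+2\kappa}(b)\leq\TV_\eps(b')$.
\end{enumerate}

An {\it encoding} of $(X,d,\mu)$ is a labeled tree $h$ together with a surjection $p:\bS^1\to X$ such that $d(p(s),p(t))=d_h(s,t)$ and $p_*\mathrm{Leb}=\mu$. Its root is $x^0=p(0)$ and its base point is $x^1=p(\operatorname{argmin}g)$. Thus $\psi(h)=[X,d,\mu,x^0,x^1]$, and $\ell_{x^1}\circ p=g-\min g$. It is a {\it snake encoding} if $h$ is a snake. Encodings can be {\it reflected}, by reversing time. They can also be {\it re-rooted} at a time $u$, by replacing $f,g,p$ with $d_f(u,u+\cdot)$, $g(u+\cdot)-g(u)$, $p(u+\cdot)$.

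The arc of $\cT_g$ from $p_g(t)$ to the root projects to a geodesic $\gamma_t$ from $p(t)$ to $x^1$, called a {\it simple geodesic}. An arc of $\cT_f$ projects to a path $\alpha$ in $X$, called a {\it branch}. We write $|\alpha|$ for its length in $\cT_f$, and $\TV_\eps(\alpha)$, $v_\eps(\alpha)$ for the above quantities computed from its labels.

\subsection{Typical encodings}

From now on, $(X,d,\mu)$ is the Brownian sphere. It is the image under $\psi$ of the Brownian snake, for which $f$ is a normalized Brownian excursion and $g$ is Brownian motion indexed by $\cT_f$.

By re-rooting invariance \cite{LG10} and the main theorem of \cite{AJKM}, two independent $\mu$-samples and a fair sign determine an encoding with these marked points, whose labeled tree has the law of the Brownian snake. Let $\nu$ be the law of this encoding given $X$. Almost surely, it has the following properties \cite{LG07,LG10,LGP08,LGW06}.
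\begin{enumerate}[nosep,label=(R\arabic*)]
\item If $s\neq t$ and $p(s)=p(t)$, then $\{s,t\}$ is a chord of $f$ or of $g$. No time belongs to chords of both.
\item Every geodesic to the base point is simple. In $\cT_g$, the root is a leaf and all degrees are at most $3$.
\end{enumerate}
We discard the null set on which these properties, or the bounds of Lemma~\ref{L_moments} below, fail. The remaining encodings, with their re-rootings and reflections, are called {\it typical}, as are their base points. We fix an infinite i.i.d.\ sample $A$ from $\mu$. It is a dense set of typical points.

For a typical encoding, the sets of non-leaves of $\cT_f$ and $\cT_g$ project injectively onto disjoint sets $C$ and $\Gamma$. A point of $\Gamma$ has one geodesic to the base point, and a point of $C$ has two with different germs. All geodesics from a typical point have the same germ, so no such point is interior to a geodesic. Let $\Gamma_r$ be the set of points reached at a time $\geq r$ by some geodesic to the base point.

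A path $\beta$ {\it $r$-shadows} a path $\alpha$ if $d(\alpha,\beta\circ\tau)\leq r$ for some nondecreasing $\tau$.

\begin{lemma}\label{L_shadow}
Let $\alpha$ be a branch of a typical encoding based at $x$, and let $\beta$ be a path with the same endpoints. Then $\min\ell_x\circ\beta\leq\min\ell_x\circ\alpha$. If $\beta$ avoids $\Gamma_r$, then $\beta$ $r$-shadows $\alpha$.
\end{lemma}

\begin{proof}
Let $\alpha$ come from the arc from $p_f(s)$ to $p_f(t)$, and root $\cT_f$ at $p_f(s)$. For $c\neq p_f(s)$ on this arc, the times of the descendants of $c$ form a closed arc $I_c$, which contains $t$ but not $s$. Let $\tau(c)$ be the first time at which $\beta$ hits $p(I_c)$. The arcs are nested, so $\tau$ is nondecreasing.

We have $\beta(\tau(c))=p(u)=p(v)$, with $u$ in $I_c$ and $v$ in the closure of its complement. If $d_f(u,v)=0$, then $p_f(u)=c$. Otherwise $d_g(u,v)=0$ by (R1). Then $g\geq g(u)$ on one of the arcs between $u$ and $v$, and this arc contains an endpoint $e$ of $I_c$, so $p(u)\in\gamma_e$. In both cases, $\beta(\tau(c))$ lies on a geodesic from the image of $c$ to $x$. Both claims follow.
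\end{proof}

\subsection{Geodesics between arbitrary points}

The following statements hold almost surely. An {\it $m$-star} is a point from which there start $m$ geodesics that are otherwise disjoint.
\begin{enumerate}[nosep,label=(B\arabic*)]
\item $X$ is a geodesic space homeomorphic to $\bS^2$ \cite{LGP08}, and $\mu(B(x,r))=r^{4+o(1)}$ uniformly in $x$. The upper bound is \cite[Corollary 6.2]{LG10}, and the lower bound follows from the H\"older continuity of the labels.
\item For each $\eta>0$ and all small $\eps$, consider two geodesics of length at least $2\eps^{1-\eta}$ within Hausdorff distance $\eps$. Each is contained in the other, apart from its two end segments of length $\eps^{1-\eta}$ \cite[Theorem 1.1]{MQ}.
\item The interior points of a geodesic that lie on another geodesic form a connected set. Any two points are joined by finitely many geodesics \cite[Theorems 1.3 and 1.6]{MQ}.
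\item The set of $4$-stars has Hausdorff dimension at most $1$, and there are no $6$-stars \cite[Theorem 1.4]{MQ}.
\item For distinct $u,v,a\in A$, the function $\ell_a$ is locally affine with slope $\pm1$ along the geodesic from $u$ to $v$, outside a set of Hausdorff dimension at most $\zeta$. Here $\zeta<1$ is a constant \cite[Proposition 8 and Lemma 10]{Mie13}.
\end{enumerate}
By (B2), if geodesics $\sigma_n$ converge to $\sigma$, then they eventually contain any given compact part of the interior of $\sigma$. By (B3), geodesics from a point with different germs are otherwise disjoint near that point.

\begin{lemma}\label{L_funnel}
Let $\sigma:[0,T]\to X$ be a geodesic. There is a finite set $S$ such that, if $0<s<t<T$ and $[s,t)\cap S=\varnothing$, then every geodesic from a point close enough to $\sigma(s)$ to a point close enough to $\sigma(T)$ contains $\sigma([\frac{s+t}2,t])$.
\end{lemma}

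\begin{proof}
Let $S$ be the set of times at which another geodesic from $\sigma(0)$ to $\sigma(T)$ first leaves $\sigma$. Any geodesic from $\sigma(s)$ to $\sigma(T)$ can be preceded by $\sigma|_{[0,s]}$, so it contains $\sigma([s,t])$. Conclude by compactness and (B2).
\end{proof}

\subsection{Perturbing the metric}\label{S_lqg}

Take a Gaussian free field on the round sphere, with a standard Gaussian as its mean, and add three $\sqrt{8/3}$-logarithmic singularities. Let $D$ be its $\sqrt{8/3}$-Liouville quantum gravity metric. For a random constant $c>0$, the laws of $(\bS^2,cD)$ and $(X,d)$ are mutually absolutely continuous. Moreover, $D$ is bi-H\"older equivalent to the round metric, with a deterministic exponent. See \cite[Theorems 1.2 and 1.4]{MS21} and \cite{AHS17}. We may thus prove almost sure statements with $(X,d)=(\bS^2,cD)$. {\it Rational} points and discs are taken from fixed countable dense families.

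Almost surely, for all continuous $\varphi$, adding $\sqrt6\,\varphi$ to the field multiplies the length element of $D$ by $e^\varphi$ \cite{GM21}. Let $Q_1,\dots,Q_m$ be round discs whose closed concentric triples $3Q_i$ are disjoint. Choose smooth functions $0\leq\varphi_i\leq1$, equal to $1$ on $2Q_i$ and to $0$ off $3Q_i$, with $H^1$ norms bounded by a universal constant. Projecting the field on their span gives
\begin{equation}\label{E_weyl}
D=e^{\theta_1\varphi_1+\dots+\theta_m\varphi_m}\cdot D^0,
\end{equation}
where the Gaussian vector $\theta$ is independent of the length metric $D^0$. Its density is at most $c_0^m$ for a universal $c_0$, by Hadamard's inequality for the Gram matrix of the $\varphi_i$.

\section{The fibers of the continuum CVS mapping}\label{S_fibers}

Formally, $w$ is a {\it fork} of $x$ if it is an interior point of a geodesic to $x$, and two geodesics from $w$ to $x$ have different germs. We will see that there are then exactly two such germs. A {\it setting} of $x$ is a choice of one of them at each fork. An encoding based at $x$ {\it has} this setting if every simple geodesic with a fork in its interior leaves that fork with the chosen germ.

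We measure the regularity of an encoding by the following bounds, required for all times $s,t$, all branches $\alpha$ and all $\eps\in(0,1]$:
\begin{align}
d_f(s,t)^{1/2}+d_g(s,t)&\leq\Lambda|s-t|^{(1-\eta)/4},\tag{E1}\\
d_h(s,t)&\leq\Lambda\, d_f(s,t)^{(1-\eta)/2},\tag{E2}\\
\big|v_\eps(\alpha)-|\alpha|^{1/2}\big|&\leq\Lambda\eps^{1-\eta}.\tag{E3}
\end{align}
Encodings are given the topology of uniform convergence of $(f,g,p)$.

\begin{thm}\label{T_precise}
Almost surely, the following hold.
\begin{enumerate}[nosep,label=(\roman*)]
\item For every $x\in X$, each encoding based at $x$ has exactly one setting. Each setting of $x$ belongs to exactly one snake encoding, up to re-rooting and reflection.
\item Each encoding has the same $p$, the same $g$ and the same chords of $f$ as a unique snake encoding. The map $p$ is finite-to-one and is determined by $h$.
\item The snake encodings form a compact set, in which the typical ones are dense. For each $\eta\in(0,1)$, they satisfy {\rm(E1)--(E3)} with a common finite $\Lambda$.
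\item We have $k\leq2$ everywhere. The set $\{k\geq1\}$ has Hausdorff dimension $2$, and $\{k=2\}$ is countable and dense.
\end{enumerate}
\end{thm}

Since $h$ determines $p$, counting snake encodings is the same as counting snakes, and Theorem~\ref{T_main} follows. One cannot take $\eta=0$ in (iii), since (E1) then fails for the Brownian snake.

\subsection{The role of the marked points}

\begin{corollary}
Almost surely, for every $(x^0,x^1)\in X^2$, the set of snakes $h$ with $\psi(h)=[X,d,\mu,x^0,x^1]$ is nonempty and finite. For almost every pair, it consists of one snake and its reflection, and at each such pair it depends continuously on $(x^0,x^1)$.
\end{corollary}

\begin{proof}
These snakes are obtained by re-rooting the $2^{k(x^1)}$ encodings, and their reflections, at the finitely many times that project to $x^0$. For almost every pair, $k(x^1)=0$ and there is one such time. Continuity follows from compactness, since the marked points depend continuously on the encoding.
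\end{proof}

Thus the measurable inverse of \cite{AJKM}, taken up to reflection, is almost everywhere continuous in the marked points.

\subsection{The role of the forks}

By (i) and (iii), the map from typical base points to snakes, modulo re-rooting and reflection, extends continuously to $x$ if and only if $x$ has no fork. Otherwise it has two or four limit points at $x$, and these are all the snakes based there.

\section{Forks}\label{S_forks}

\subsection{Breaking ties}

Fix discs as in \eqref{E_weyl}, points $u_1,\dots,u_m$, a point $y$ and numbers $0<\delta<a/4$. Both $y$ and $\delta$ may depend on $D^0$. Let $E(y,\delta,a)$ be the event that, for every $i$:
\begin{itemize}[nosep]
\item $D(Q_i,\partial(2Q_i))\geq a$;
\item there are two paths from $u_i$ to $y$, of length at most $D(u_i,y)+\delta$, that avoid $3Q_j$ for all $j>i$, such that the first meets $Q_i$ and the second avoids $3Q_i$.
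\end{itemize}

\begin{lemma}\label{L_ties}
We have $\P(E(y,\delta,a)\mid D^0)\leq(4c_0\delta/a)^m$.
\end{lemma}

\begin{proof}
Fix $D^0$. Call a path from $u_i$ to $y$ admissible if it avoids $3Q_j$ for $j>i$. Let $L_i$ be the infimum of the lengths of admissible paths, and $L_i'$ the infimum over those that also avoid $3Q_i$. Let $E_i$ be the event that $L_i\geq L_i'-\delta$, and that some admissible path of length at most $L_i'+\delta$ has length at least $a$ inside $2Q_i$. Then $E\subset\bigcap E_i$, the event $E_i$ depends only on $\theta_1,\dots,\theta_i$, and $L_i'$ does not depend on $\theta_i$.

Lowering $\theta_i$ by $t$ shortens the path in $E_i$ by at least $a(1-e^{-t})$. If $E_i$ still holds afterwards, then $a(1-e^{-t})\leq2\delta$, so $t\leq4\delta/a$. By Fubini's theorem, $\bigcap E_i$ has Lebesgue measure at most $(4\delta/a)^m$.
\end{proof}

Say that $w$ is an {\it $(r,\delta)$-fork} of $y$ if $d(w,y)>r$ and:
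\begin{itemize}[nosep]
\item two geodesics that meet only at $w$ join $w$ to points within $\delta$ of $y$;
\item $B(w,r/10)$ contains a ball of radius $r^2$, each of whose points has a geodesic to $y$ through $w$.
\end{itemize}

\begin{prop}\label{P_near}
There are constants $M,K\geq3$ such that, almost surely, for all small $r$ and all $y\in X$, there is a set $F\ni y$ of at most $M$ points such that every $(r,r^K)$-fork of $y$ is within distance $r$ of $F$.
\end{prop}

\begin{proof}
Put $\delta=r^K$ and $\ell=\ell_y$. It suffices to rule out $M$ such forks $w_1,\dots,w_M$ at mutual distances greater than $r$. Order them so that $\ell(w_i)$ is nondecreasing. Let $\sigma_i,\sigma_i'$ be the two geodesics from $w_i$. Along either, the value of $\ell$ at time $t$ lies in $[\ell(w_i)-t,\ell(w_i)-t+2\delta]$.

Take $u_i$ in the ball attached to $w_i$, and $\hat y$ within $\delta$ of $y$. Let $P_i$ follow a geodesic from $u_i$ to $w_i$, then $\sigma_i$, then a geodesic to $\hat y$. Define $P_i'$ likewise with $\sigma_i'$. Both have length at most $d(u_i,\hat y)+4\delta$, and their last parts lie within $3\delta$ of $y$.

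By (B2), there is $t\leq r/10$ with $d(\sigma_i(t),\sigma_i'(t))\geq r^2$. Put $z_i=\sigma_i(t)$, and note that $t\geq r^2/2$. For every $t'$,
\[
d(z_i,\sigma_i'(t'))\geq\max(|t-t'|,r^2-|t-t'|)\geq r^2/2.
\]
On the first part of $P_i'$ we have $\ell\geq\ell(z_i)+t-2\delta$. Hence $P_i'$ avoids $B_i=B(z_i,r^2/4)$. For $j<i$, the paths $P_j,P_j'$ also avoid $B_i$. Indeed, $B(w_j,r/2)$ is disjoint from $B_i$, and outside this ball the two paths satisfy
\[
\ell\leq\ell(w_j)-r/2+2\delta\leq\ell(z_i)-r/3 .
\]
The balls $B_i$ are disjoint.

We now use the bi-H\"older property. For a constant $\kappa$ depending only on its exponent, and for small $r$, we can make the following choices from deterministic families. The point $\hat y$ is one of $\delta^{-\kappa}$ points. Each $u_i$ is one of $r^{-\kappa}$ points. Each $Q_i$ is one of $r^{-\kappa}$ discs, with $z_i\in Q_i$, $3Q_i\subset B_i$ and $D(Q_i,\partial(2Q_i))\geq r^\kappa$. The event $E(\hat y,\delta/r,r^\kappa)$ then occurs, where the factor $1/r$ absorbs $4/c$. By Lemma~\ref{L_ties}, the union of these events has probability
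\[
O\big(\delta^{-\kappa}r^{-2\kappa M}(\delta r^{-\kappa-1})^M\big).
\]
This is $O(r)$ if $M>\kappa$ and $K$ is large. After changing constants, the same events serve for all $r$ in a dyadic interval. The Borel--Cantelli lemma concludes the proof.
\end{proof}

\subsection{The shape of a fork}

We next rule out a point where geodesics both merge and split. Dauvergne \cite{Dau} proved the analogue for the directed landscape. This is a special case of the question of whether two geodesics can meet at a single interior point \cite{BK25,Mou25a}, which we do not settle in general.

\begin{lemma}\label{L_cross}
Almost surely, there are no geodesics $b_1,b_2,c_1,c_2$ from a common point $w$, otherwise disjoint, such that all four unions $b_i\cup c_j$ are geodesics.
\end{lemma}

\begin{proof}
Suppose that they exist. By Lemma~\ref{L_funnel}, for some $y\in A$, both $b_1$ and $b_2$ continue through $w$, initially along $c_1$, into geodesics to $y$. We work with a Brownian snake based at $y$. By (R1) and (R2), $p^{-1}(w)$ consists of three times $s,m,t$, with $g>g(m)$ on $(s,m)\cup(m,t)$. Say that the simple geodesics from $(s,m)$ reach $w$ along $b_1$, and those from $(m,t)$ along $b_2$.

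By Lemma~\ref{L_funnel} again, there are rational times $v$, with $p(v)$ arbitrarily close to $w$, such that all geodesics from $p(v)$ to the far end of either $b_i$ reach $w$ along $c_2$. All geodesics from $p(v)$ to $w$ then end along $c_2$, so $v\notin[s,t]$. By reflection symmetry, we may assume that such $v$ exist arbitrarily close to $t$.

Fix a short rational arc $I=[q,q']$ around $t$. Let $t_\lambda$ be the first time after $q$ at which $g=\lambda$. Then $t_\lambda\to t$ as $\lambda\to g(m)$. The function
\begin{equation}\label{E_flat}
\lambda\longmapsto d_h(v,t_\lambda)-\lambda
\end{equation}
is constant just to the right of $g(m)$. It is strictly larger to the left, since no geodesic from $p(v)$ reaches $w$ along $c_1$.

We claim that, between times close to $t$, the distance $d_h$ can be computed from chains inside $I$. A nearly optimal chain uses only times close to $s$, $m$ or $t$. By (R1), it can leave or enter the neighborhood of $t$ only by a $g$-step. The arc of $\cT_g$ given by such a step meets the arc from $p_g(q)$ to the root, at a point $p_g(t_\lambda)$ with $\lambda$ close to $g(m)$. Replace the part of the chain between the first and last such points by one $g$-step. Its cost is their difference in labels, so the total cost does not increase. This proves the claim.

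Therefore $g(m)$ is an endpoint of a maximal interval of constancy of \eqref{E_flat}, computed from chains inside $I$. So $g(m)-g(q)$ lies in a countable set determined by $f$ and the increments of $g$ on $I$. On the other hand, $m$ belongs to no chord of $f$. There is thus a rational arc $J\ni m$ with $g(m)=\min_Jg$, such that the subtrees $p_f(J)$ and $p_f(I)$ are disjoint. Given $f$ and the increments on $I$, the variable $\min_Jg-g(q)$ has no atoms, since it has as an independent summand the Gaussian increment along the arc between the two subtrees. Each of the countably many choices of $y,I,J,v$ therefore gives a null event.
\end{proof}

\subsection{Counting forks}

\begin{prop}\label{P_forks}
Almost surely, the following hold for every $x\in X$.
\begin{enumerate}[nosep,label=(\roman*)]
\item At a fork $w$ of $x$, the geodesics to $x$ have exactly two germs. All geodesics to $x$ with $w$ in their interior share a segment ending at $w$.
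\item $k(x)\leq2$. If $k(x)=2$, then the geodesics from $x$ have exactly three germs, and each is the germ of a geodesic to one of the forks.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{L_funnel}, arbitrarily close to a fork $w$ there is an open set of points $u\neq w$, all of whose geodesics to $x$ pass through $w$. Call such points {\it upstream} of $w$. Three germs at $w$ would give a point of degree at least $4$ in the geodesic tree of a typical upstream point, contrary to (R2). The rest of (i) is Lemma~\ref{L_cross}.

At each fork, choose two geodesics to $x$ with different germs. Applying (B3) to their extensions to an upstream point, we see that they meet only at their ends. So they determine two different germs at $x$, and we regard the fork as an edge between these germs. Note that if $w\neq w'$ and $\ell_x(w)\leq\ell_x(w')$, then the geodesics from a nearby upstream point of $w$ avoid a neighborhood of $w'$.

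{\it The resulting multigraph has no cycle.} Suppose that forks $w_1,\dots,w_n$, with $n\geq2$, are such that $w_i$ joins germs $i$ and $i+1$ modulo $n$. Assume that $\ell_x(w_n)$ is largest. Take rational upstream points $u_i$ close to $w_i$. By Lemma~\ref{L_funnel}, for each germ $j$ there is a rational point $a_j$ close to $x$, whose geodesics to $u_{j-1}$ and $u_j$ join that germ at a common point. Then $d(u_i,a_j)-\ell_x(u_i)$ is the same for $i=j-1$ and $i=j$. Hence
\[
\sum_{i=1}^n\big(D(u_i,a_i)-D(u_i,a_{i+1})\big)=0.
\]
Choose a small rational disc $Q$ on the geodesic from $u_n$ to $a_n$, just after $w_n$. The other $2n-1$ distances are realized by paths that avoid $3Q$. So $D(u_n,a_n)$ equals a quantity determined by $D^0$, and is realized by a path that meets $Q$. This can happen for at most one value of $\theta_1$ in \eqref{E_weyl}, since lowering $\theta_1$ shortens that path. There are countably many choices, so cycles have probability zero.

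{\it A $4$-star has at most one fork.} If $x$ has two forks, ordered by increasing $\ell_x$, choose rational upstream points $u_1,u_2$ and rational discs $Q_1,Q_2$ just after the forks, as above. For some rational $a$, the event $E(x,\delta,a)$ holds for all small $\delta$, and $x$ is at $D^0$-distance more than $a$ from $3Q_1\cup3Q_2$. Outside these discs, $D$ and $D^0$ agree locally. So the set of $4$-stars at distance more than $a$ from them is determined by $D^0$. By (B4), it can be covered by $D^0$-balls $B(y_n,\delta_n)$ with $\sum\delta_n^2$ arbitrarily small. If $x$ lies in the $n$th ball, then $E(y_n,3\delta_n,a)$ occurs. By Lemma~\ref{L_ties}, the total conditional probability is $O(\sum\delta_n^2)$, which proves the claim.

A point with two or more forks thus has at most three germs. A forest on at most three vertices has at most two edges, and two edges cover three vertices. This proves (ii).
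\end{proof}

To count snakes rather than encodings, we need one more fact. Miller and Tian \cite{MT26} prove the much stronger quasisymmetric rigidity, but the case of isometries has a short proof.

\begin{lemma}\label{L_rigid}
Almost surely, the only isometry of $X$ is the identity.
\end{lemma}

\begin{proof}
Let $P$ be the set of points from which there start three otherwise disjoint geodesics $b,c_1,c_2$, with each $b\cup c_j$ a geodesic. By Lemma~\ref{L_funnel}, $P$ is the set of branch points of the geodesic trees based in $A$. So it is countable and dense. It is also invariant under isometries, and is defined locally.

If $\iota$ is a nontrivial isometry, choose a rational disc $Q$ with $\iota(3Q)\cap3Q=\varnothing$. For nearby distinct $w,w'\in P\cap Q$, we get $e^{\theta_1}D^0(w,w')=D^0(\iota w,\iota w')$. Hence $\theta_1$ lies in a countable set determined by $D^0$, which has probability zero.
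\end{proof}

\section{Uniform estimates}\label{S_uniform}

\subsection{Estimates for the Brownian snake}

A real function $b$ has a {\it peak of height $\rho$} if $b(t_2)\geq\max(b(t_1),b(t_3))+\rho$ for some $t_1<t_2<t_3$.

\begin{lemma}\label{L_peak}
Suppose that {\rm(E2)} and {\rm(E3)} hold with $\eta\leq1/10$ and $\Lambda\geq1$. Then the labels on a branch of length $L\leq1$ have a peak of height $\eps=L^{1/2+\eta}/(10\Lambda^2)$.
\end{lemma}

\begin{proof}
By (E3), $v_\eps^2\geq L/4$. Suppose that there is no such peak. Before their minimum, the labels stay within $\eps$ of their running minimum, and the same holds backwards from the other end. So $\TV_\eps$ is at most twice their oscillation. By (E2), $v_\eps^2\leq2\eps\Lambda L^{(1-\eta)/2}\leq L/5$, a contradiction.
\end{proof}

We add a fourth bound.
\begin{enumerate}[nosep,label=(E4)]
\item For each nondegenerate arc $I\subset\bS^1$, there is a ball $B$ of radius $\Lambda^{-1}|I|^{(1+\eta)/4}$ with $p^{-1}(B)\subset I$.
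\end{enumerate}
Let $\Lambda_\eta$ be the infimum of the $\Lambda\geq1$ for which (E1)--(E4) hold.

\begin{lemma}\label{L_moments}
For the Brownian snake, $\Lambda_\eta$ has finite moments of all orders, for every $\eta\in(0,1)$.
\end{lemma}

\begin{proof}
The bound (E1) follows from Kolmogorov's criterion. Below, $H$ denotes a variable with all moments, and $\eta$ is decreased as needed. By Vervaat's theorem \cite{Ver79}, after a rotation, $d_f$ is the pseudometric of a Brownian bridge. On each half of the circle, the increments of the bridge have a bounded density with respect to those of Brownian motion. In the proofs of (E2) and (E4), we may therefore estimate probabilities for a Brownian motion $B$ in place of $f$.

{\it Proof of {\rm(E2)}.} Let $L=2^{-n}$. A record time from $s$ is a time at which $B$ equals its running minimum since $s$. Starting from $T_0\in L^2\Z$, let $T_{j+1}$ be the first record time from $T_0$ after $T_j+L^2$. The events $\{B(T_j+L^2)<B(T_j)-L\}$ are independent, with a fixed positive probability. Let $N_n$ be the longest run of failures, over all $T_0\in[0,1]$ and $j\leq L^{-2}$. Then $\|N_n\|_q=O(n)$ for every $q$.

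Record times from $T_0$ whose values lie in an interval of length $L$ are covered by $N_n+2$ of the intervals $[T_j,T_j+L^2]$. An arbitrary starting time costs one more interval. A branch of length at most $L$ is the image of such record times, taken forwards from one end and backwards from the other. Splitting these at $0$ and $1/2$, we cover the branch by $O(N_n+1)$ sets, each of diameter at most $HL^{(1-\eta)/2}$ by (E1). Since the branch is connected, (E2) follows.

{\it Proof of {\rm(E3)}.} Let $V=\TV_1(B|_{[0,n]})$. By (T1), resampling the increments on one unit interval changes $V$ by at most $2$ plus the old and new values of $\TV_1$ on that interval. These have all moments, so Burkholder's inequality gives $\|V-\mathbb EV\|_q=O(\sqrt n)$. By (T1), $\mathbb EV=c_1n+O(1)$, and $c_1=1$ by \cite{LM13}. By scaling, given $f$, a fixed branch of length $L$ satisfies $\|v_\eps^2-L\|_q=O(\eps\sqrt L+\eps^2)$. Hence
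\[
\|v_\eps-\sqrt L\|_q=O(\eps).
\]
Take $\eps$ of order $2^{-n}$, and restrict $\eps$ and the two end times to $2^{-20n}\Z$. A union bound with $q$ large gives (E3) on these grids.

Now let $H$ be the constant in (E1) for $\eta=1/5$. If $H\leq2^n$, moving an end time to the grid adds or removes pieces of oscillation at most $\eps$ and length at most $\eps^2$. By (T1), this changes $v_\eps$ and $\sqrt L$ by $O(\eps)$. Other values of $\eps$ are handled by the monotonicity of $\TV_\eps$. If $H>2^n$, it suffices to use $\TV_\eps(\alpha)\leq\TV_\eps(g)=O(H^5\eps^{-4})$, which is bounded by a power of $H$.

{\it Proof of {\rm(E4)}.} Cut a dyadic interval of length $2^{-n}$ into $n^2$ equal parts. Independently in each, $B$ has a peak of height $2^{-n/2}/n$ with a fixed positive probability. It follows that every arc $I$ contains a peak of $B$ of height $|I|^{(1+\eta)/2}/H$. So $I$ contains an excursion interval that codes a subtree of this height.

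Apply Lemma~\ref{L_peak} to a branch of this length from the root of the subtree. Let $z$ be the top of the resulting peak of the labels, and $\rho$ its height. For $v\notin I$, the branch from $z$ to $p(v)$ reaches a label lower by $\rho$. By Lemma~\ref{L_shadow}, so does every path, and thus $d(z,p(v))\geq\rho$.
\end{proof}

\subsection{Comparing nearby base points}\label{S_compare}

Let $M,K$ be as in Proposition~\ref{P_near}. Fix any typical encoding $(h,p)$, based at $x$, and a small $r$. In the rest of this section, $o(1)$ refers to $r\to0$. It may depend on $X$, but not on $(h,p)$ or any other choice.

Almost surely, $\int\Lambda_\eta^q\,d\nu<\infty$ for all $\eta,q$. Under $\nu$ the base point has law $\mu$. By Markov's inequality and (B1), for small $r$, every ball of radius $r^K$ contains the base point of a typical encoding with $\Lambda_\eta<r^{-\eta}$. Letting $\eta\to0$ slowly, we obtain a {\it reference encoding} $(h',p')$, based at some $y\in B(x,r^K)$, that satisfies (E1)--(E4) with $\eta=o(1)$ and $\Lambda=r^{-o(1)}$. Primes refer to this encoding. Let $F$ be the set given by Proposition~\ref{P_near} for $y$, and put $R=\sqrt r$.

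\begin{lemma}\label{L_compare}
For small $r$, the following hold.
\begin{enumerate}[nosep,label=(\roman*)]
\item If $r\leq\rho\leq1$ and $w\in\Gamma'_\rho$, then $B(w,\rho/10)$ contains a ball of radius $\rho r^{o(1)}$, all of whose geodesics to $y$ pass through $w$.
\item If $w\in\Gamma'_r$ and $d(w,F)>r$, then every geodesic from $w$ to $x$ has the germ of the geodesic from $w$ to $y$. In particular, $w\notin C\cup C'$.
\item Every segment of length $R$ of a geodesic to $x$ meets $\Gamma'_r$.
\item If $w\in\Gamma_R$ and $d(w,F)>2R$, then $w\in\Gamma'_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The times of the descendants of $w$ in $\cT_{g'}$ form an arc on which $g'$ varies by at least $\rho$. By (E1), this arc has an initial part of length $\rho^4r^{o(1)}$ that is mapped into $B(w,\rho/10)$. Apply (E4) to this part.

(ii) The geodesic from $w$ to $y$ is unique. If a geodesic from $w$ to $x$ meets it again, the two therefore agree up to that point. If not, then $w$ is an $(r,r^K)$-fork of $y$ by (i), contrary to $d(w,F)>r$.

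(iii) Otherwise, by Lemma~\ref{L_shadow}, the segment $r$-shadows a reference branch with the same endpoints. Since $\ell_x$ is monotone on the segment and $|\ell_x-\ell_y|\leq r$, this branch has no peak of height $5r$. But its length is at least $R^{2+o(1)}$ by (E2). Lemma~\ref{L_peak} then gives a peak of height $R^{1+o(1)}>5r$.

(iv) The segment of length $R$ before $w$ meets $\Gamma'_r$. By (ii), it follows the geodesic to $y$ from then on.
\end{proof}

\begin{lemma}\label{L_cut}
Every branch $\alpha\subset C$ is a concatenation of at most $r^{-o(1)}$ pieces, each of one of two kinds. Either the piece has diameter at most $12MR$, or there is a reference branch with the same endpoints such that each $R$-shadows the other.
\end{lemma}

\begin{proof}
Consider the components of $\{t:d(p'(t),F)>5R\}$ on which this distance reaches $6R$. By (E1), during each of them $p'$ spends time at least $R^{4+o(1)}$ within $6R$ of $F$. By (B1), there are at most $r^{-o(1)}$ of them. Let $Y_1,\dots,Y_N$ be the images of their closures. Any two points of $Y_j$ are joined by a reference branch inside $Y_j$.

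Follow $\alpha$ until it first meets some $Y_j$, and then until its last visit to that set. Repeat with the sets not yet used. This gives at most $N$ pieces with both endpoints in a common $Y_j$. The pieces between them are connected and lie within $6R$ of $F$, so they have diameter at most $12MR$.

Let $\alpha_j$ have both endpoints in $Y_j$, and let $\alpha'_j\subset Y_j$ be a reference branch between them. It lies in $C\cup C'$, at distance at least $5R$ from $F$. By Lemma~\ref{L_compare}(ii) and (iv), it avoids $\Gamma_R$. By Lemma~\ref{L_shadow}, it $R$-shadows $\alpha_j$. In particular, $\alpha_j$ stays at distance at least $4R$ from $F$. By Lemma~\ref{L_compare}(ii), $\alpha_j$ avoids $\Gamma'_r$, and so it shadows $\alpha'_j$ in turn.
\end{proof}

\subsection{Estimates for all typical encodings}

\begin{prop}\label{P_uniform}
Almost surely, for every $\eta\in(0,1)$, all typical encodings satisfy {\rm(E1)--(E3)} with a common finite $\Lambda$.
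\end{prop}

\begin{proof}
It suffices to prove the bounds at small scales. Given a small $\eps$, apply Section~\ref{S_compare} with $r=\eps^6$, so that $R=\eps^3$. By trimming their ends, we need only consider branches $\alpha\subset C$.

{\it Proof of {\rm(E3)}.} Cut $\alpha$ as in Lemma~\ref{L_cut}. Let $\alpha_j,\alpha'_j$ be the pairs that shadow each other, and put $L=\sum|\alpha'_j|$. For $e\in\{\eps,\eps/2\}$, (T2) gives
\[
\TV_{e+4R}(\alpha'_j)\leq\TV_e(\alpha_j)\leq\TV_{e-4R}(\alpha'_j).
\]
The reference bounds, which include $|\alpha'_j|\leq\eps^{-o(1)}$, then give $|v_e(\alpha_j)-|\alpha'_j|^{1/2}|\leq\eps^{1-o(1)}$. The other pieces have $v_e=0$. There are at most $\eps^{-o(1)}$ pieces, so by (T1) and the triangle inequality for the Euclidean norm,
\begin{equation}\label{E_L}
|v_e(\alpha)-\sqrt L|\leq\eps^{1-o(1)}.
\end{equation}
Hence $|v_\eps(\alpha)-v_{\eps/2}(\alpha)|\leq\eps^{1-o(1)}$, a bound that no longer involves the reference encoding. Sum it over the scales $2^{-n}\eps$. Since $h$ is a snake, we get $|v_\eps(\alpha)-|\alpha|^{1/2}|\leq\eps^{1-o(1)}$.

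{\it Proof of {\rm(E2)}.} If $|\alpha|\leq\eps^2$, then $L\leq\eps^{2-o(1)}$ by \eqref{E_L} and (E3). By the reference bound (E2), the endpoints of each piece are within $\eps^{1-o(1)}$ of each other. So are the endpoints of $\alpha$.

{\it Proof of {\rm(E1)}.} Suppose that $d(p(s),p(t))\geq\eps$. By (E2) and Lemma~\ref{L_peak}, the branch between $s$ and $t$ has a peak of height $\rho=\eps^{1+o(1)}$. Its three points are visited in order along the shorter arc $I$ between $s$ and $t$. Let $\sigma$ be the initial segment, of length $\rho/2$, of the simple geodesic from the middle visit. Every time whose simple geodesic meets the interior of $\sigma$ belongs to $I$.

Put $\rho_1=\rho/(100M)$. Some segment of length $2\rho_1$ in the interior of $\sigma$ stays at distance at least $\rho_1$ from $F$. By Lemma~\ref{L_compare}(ii) and (iii), its last point $w$ lies in $\Gamma'_{\rho_1}$. Let $B\subset B(w,\rho_1/10)$ be the ball given by Lemma~\ref{L_compare}(i). Its radius is $\eps^{1+o(1)}$, which is much larger than $R$.

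A geodesic to $x$ from the concentric ball of half the radius meets $\Gamma'_r$ inside $B$. It then follows the geodesic to $y$, at least until $w$. So all times mapped into this smaller ball lie in $I$, and $|s-t|\geq\eps^{4+o(1)}$ by (B1). This proves the H\"older bound for $p$, and hence for $g$ and $d_g$. Finally, if $g$ oscillates by at most $\eps$ on $I$, then $v_\eps$ vanishes on the branch, and (E3) gives $d_f(s,t)^{1/2}\leq\eps^{1-o(1)}$.
\end{proof}

\section{Proof of Theorem~\ref{T_precise}}\label{S_proof}

\subsection{Recovering the sphere from a limit}

By Proposition~\ref{P_uniform} and the Arzel\`a--Ascoli theorem, every sequence of typical encodings has a uniformly convergent subsequence. If $f_n\to f$, then $d_{f_n}\to d_f$ uniformly. A point of an arc in a tree is characterized by its distances to the two ends. Hence branches and simple geodesics converge uniformly when their end times converge.

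\begin{prop}\label{P_limit}
Every limit $(h,p)$ of typical encodings $(h_n,p_n)$ is a snake encoding, and it satisfies the bounds of Proposition~\ref{P_uniform}.
\end{prop}

\begin{proof}
Let $x$ be the limit of the base points. Clearly $p$ is onto, $p_*\mathrm{Leb}=\mu$ and $\ell_x\circ p=g-\min g$. The distance $d(p(s),p(t))$ is at most $d_g(s,t)$, and by (E2) it is at most $\Lambda d_f(s,t)^{(1-\eta)/2}$. So $h$ is a labeled tree and $d(p(s),p(t))\leq d_h(s,t)$. The bound (E1) passes to the limit, and so does (E3), by (T2). Thus $h$ is a snake. It remains to show that $d_h\leq d$.

{\it A rough bound.} Suppose that $d(p(s),p(t))<r$, and let $B$ be the closed ball of radius $r$ around $p(s)$. Let $J\subset p^{-1}(B)$ be a subsequential Hausdorff limit of $p_n^{-1}(B)$. It contains $s$ and $t$.

We claim that $J$ is connected for $d_h$. Suppose that it splits into two closed parts at positive $d_h$-distance. For large $n$, $p_n^{-1}(B)$ splits accordingly. Since $B$ is connected, the images of these two parts meet. By (R1), a chord of $f_n$ or $g_n$ joins them. In the limit, the two parts of $J$ are at $d_h$-distance $0$, a contradiction.

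Consequently $J$ contains at least $d_h(s,t)/(2r)$ times at mutual $d_h$-distances at least $2r$. By (E1), they have disjoint neighborhoods of length $r^{4+o(1)}$ that are mapped into $B(p(s),2r)$. By (B1),
\begin{equation}\label{E_rough}
d_h(s,t)\leq r^{1-o(1)}.
\end{equation}
In particular, we can view $d_h$ as a continuous metric on $X$.

{\it A local formula for $\ell_x$.} Let $z\neq x$, and let $\sigma_1,\dots,\sigma_m$ be the geodesics from $x$ to $z$. By Lemma~\ref{L_funnel}, for small $\rho$ there are $a_j\in A$ whose geodesics to all points near $z$ pass through $q_j=\sigma_j(\rho)$. By (B2), every geodesic from $x$ to a point near $z$ passes through some $q_j$. So near $z$, for suitable constants $\lambda_j$,
\[
\ell_x=\rho+\min_j\ell_{q_j}=\min_j(\ell_{a_j}+\lambda_j).
\]

{\it The exact bound.} Let $\sigma$ be the geodesic between two points $u,v\in A$. Let $Y$ be the closed set of its points at which $\ell_x$ is not locally affine with slope $\pm1$. Add to $Y$ the points $u,v$ and any forks of $x$ on $\sigma$. By the local formula, a point of $Y\setminus\{x\}$ outside the exceptional sets in (B5) is isolated in $Y$. So $Y$ has Hausdorff dimension less than $1$.

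On each component of $\sigma\setminus Y$, the path $\sigma$ or its reversal is part of a geodesic to $x$ and contains no fork. A simple geodesic from one of its points must therefore follow it. So $d_h=d$ on the closure of that component. For small $\eta$, we can cover $Y$ by finitely many intervals $J_i$ with $\sum|J_i|^{1-\eta}$ arbitrarily small. Using \eqref{E_rough} to cross these intervals, we get $d_h(u,v)\leq d(u,v)$. Since $A$ is dense, $d_h=d$.
\end{proof}

\subsection{Recovering an encoding from its setting}

In this subsection, $(h,p)$ is an arbitrary encoding based at $x$. We extend $p$ to a continuous map $\Pi:\bS^2\to X$, regarding $\bS^1$ as the equator. Use polar coordinates $(t,\lambda)\in\bS^1\times[0,1]$ on each hemisphere. In the northern one, send $(t,\lambda)$ to the ancestor of $p_g(t)$ at $\lambda$ times its height, and then project to $X$. In the southern one, do the same with $\cT_f$. Northern radii are mapped to simple geodesics.

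The map from each hemisphere to its tree has connected fibers, each of which meets the equator. If $p(s)=p(t)$, a chain of cost less than $\eps$ therefore gives a continuum from $s$ to $t$ in $\Pi^{-1}(B(p(s),\eps))$. Taking a Hausdorff limit shows that $\Pi$ has connected fibers. Hence preimages of connected sets are connected.

By Youngs' theorem \cite{You48}, a continuous surjection between $2$-spheres with connected fibers is a uniform limit of homeomorphisms. Fix an orientation of $X$. After reflecting the encoding if necessary, we may assume that these homeomorphisms preserve orientation. We then call the encoding {\it positive}.

\begin{lemma}\label{L_fold}
If two simple geodesics $\gamma_s,\gamma_t$ share a nondegenerate segment, then it comes from the same arc of $\cT_g$ for both. Consequently, the encoding has exactly one setting, and $p$ is finite-to-one.
\end{lemma}

\begin{proof}
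Otherwise, some segment $\sigma$, interior to both geodesics, comes from two disjoint arcs of $\cT_g$. Form a loop in $\bS^2$ from the two corresponding radial segments, joined by two paths in the preimages of the $\eps$-balls around the ends of $\sigma$.

Let $c$ be the midpoint of the first arc. Its northern fiber is a path with both ends on the equator. It crosses the first radial segment exactly once and misses the second. Since $\mu(\sigma)=0$, we can extend this path slightly along the equator, so that its ends are not in $\Pi^{-1}(\sigma)$. For small $\eps$, it crosses the loop exactly once, and so the loop separates its ends. However, their images are joined by a path in $X\setminus\sigma$. The preimage of that path is connected, and it misses the loop for small $\eps$. This is a contradiction.

By Proposition~\ref{P_forks}(i), simple geodesics through a fork share a segment before it, so they agree afterwards. At least one exists, from an upstream point. This gives the setting.

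By (B3) and the first claim, each point of $X$ has finitely many preimages in $\cT_g$. By (B4), each of these has degree at most $5$. Since $\mu$ has no atoms, $g$ is constant on no interval, so each is visited finitely often.
\end{proof}

\begin{prop}\label{P_unique}
Two positive encodings $(h,p)$ and $(\tilde h,\tilde p)$ with the same base point and setting have, after re-rooting, the same $p$, the same $g$ and the same chords of $f$. If both are snake encodings, they are then equal.
\end{prop}

\begin{proof}
{\it Recovering $p$ and $g$.} Two geodesics from a typical point to $x$ start together, so they can first separate only at a fork. Thus the two encodings have the same simple geodesic $\beta_u$ from each typical $u\neq x$.

Take three distinct such points $u_1,u_2,u_3$. None lies on the geodesic of another. Remove a point outside the three geodesics, and identify the rest of $X$ with the oriented plane. For each cyclic permutation $(i,j,l)$, consider the angle, seen from $u_i$, swept by $\beta_{u_j}$ followed by the reversal of $\beta_{u_l}$. The sum $\omega$ of the three angles is an odd multiple of $\pi$, so it is unchanged by small perturbations of the paths. For three arcs that meet only at their common end, $\omega=\pm\pi$ according to their cyclic order.

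Apply this to the images of three northern radii under homeomorphisms close to $\Pi$. We find that $\omega$ gives the cyclic order of any three times mapped to $u_1,u_2,u_3$, in either encoding. The time from $u_1$ to $u_2$ is the $\mu$-measure of the set of $u_3$ that come between them. So it is the same for $p$ and $\tilde p$. After re-rooting both at $u_1$, they agree almost everywhere, and hence everywhere. Then $g=\tilde g$ as well.

{\it Recovering $f$.} Let $\{s,t\}$ be a chord of $f$, and put $z=p(s)$. If it were also a chord of $g$, every chain from $[s,t]$ to $[t,s]$ could be made to pass through $s$ at no extra cost. Then $z$ would be a cut point of $X$, which is impossible. So by Lemma~\ref{L_fold}, $\gamma_s$ and $\gamma_t$ have different germs, and $z\neq x$.

Suppose that $z$ is not a fork. Then it is interior to no geodesic to $x$, so the connected set $\tilde\Pi^{-1}(z)$ lies in the closed southern hemisphere. Its image in $\cT_{\tilde f}$ is connected and finite, and is therefore a point. Thus $\{s,t\}$ is a chord of $\tilde f$.

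Now suppose that $d_f(u,v)>0$. Since $p$ is finite-to-one, some chord $\{s,t\}$ of $f$ separates $u$ from $v$, with $p(s)$ neither a fork nor equal to $p(u)$. It is a chord of $\tilde f$. Crossing chords project to the same point, so $d_{\tilde f}(u,v)>0$. By symmetry, $f$ and $\tilde f$ have the same chords. The two trees then have the same arcs, with the same labels. For snakes, these determine the lengths, and so $f=\tilde f$.
\end{proof}

\subsection{Realizing every setting}

Suppose that $x$ has a fork. Let $\sigma_j$ be short, otherwise disjoint geodesics from $x$ representing the germs of the geodesics from $x$ to its forks. There are two of them if $k(x)=1$, and three if $k(x)=2$. By (B3), we can choose an interior point $q_j$ of $\sigma_j$ so close to $x$ that its geodesic to $x$ is unique. Put $\Phi_j=\ell_{q_j}-\ell_{q_j}(x)$.

\begin{lemma}\label{L_orders}
Every strict ordering of the $\Phi_j$ occurs at points arbitrarily close to $x$. If $k(x)=2$, then $x$ is an isolated point of $\{\Phi_1=\Phi_2=\Phi_3\}$.
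\end{lemma}

\begin{proof}
On $\sigma_j\setminus\{x\}$, near $x$, we have $\Phi_j=-\ell_x$. The other functions are strictly larger there, by uniqueness of the geodesics to the $q_i$. This settles the case $k(x)=1$.

Let $k(x)=2$. By the Schoenflies theorem, we may view $\sigma_1,\sigma_2,\sigma_3$ as three radii of a disc. Let $y$ be close to $x$, in the sector between $\sigma_1$ and $\sigma_2$. A geodesic from $y$ to $q_3$ stays close to $\sigma_3$, so it meets $\sigma_1\cup\sigma_2$ near $x$. It does so at some point $z\neq x$, because there are only three germs at $x$. If $z\in\sigma_1$, say, then
\[
\Phi_1(y)\leq d(y,z)+\Phi_1(z)<d(y,z)+\Phi_3(z)=\Phi_3(y).
\]
Thus $\Phi_3>\min(\Phi_1,\Phi_2)$ in this sector. The same argument in the other sectors proves the second claim.

Now cross the sector from $\sigma_1$ to $\sigma_2$, close to $x$. Just before the first point at which $\Phi_1=\Phi_2$, we have $\Phi_1<\Phi_2<\Phi_3$. The other orderings follow by symmetry.
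\end{proof}

\begin{prop}\label{P_all}
Every setting of every $x\in X$ belongs to a limit of typical encodings.
\end{prop}

\begin{proof}
If $x$ has no fork, take any limit along typical base points $y_n\to x$. Otherwise, let $w_i$ be the forks, with $w_1$ closest to $x$, and let $u_i$ be upstream of $w_i$. Let $J_i$ be the set of germs of geodesics from $x$ to $w_i$. Take the $q_j$ close enough to $x$ that every geodesic from $u_i$ to $x$ passes through one of them.

Fix an ordering of the germs. By Lemma~\ref{L_orders}, there are typical points $y_n\to x$ at which the $\Phi_j$ increase strictly in this order. Pass to a limit of their encodings. Along a subsequence, the geodesics from $u_i$ to $y_n$ converge to a simple geodesic, which reaches $x$ with some germ $j\in J_i$. By (B2), they eventually pass through $q_j$. So $d(u_i,y_n)=\ell_x(u_i)+\Phi_j(y_n)$, whereas $d(u_i,y_n)\leq\ell_x(u_i)+\Phi_l(y_n)$ for every $l\in J_i$. Hence $j$ is the first element of $J_i$ in the ordering.

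If $k(x)=1$, this gives both settings. If $k(x)=2$, Proposition~\ref{P_forks} allows us to take $J_1=\{1,2\}$, with $J_2=\{2,3\}$ or $J_2=\{1,2,3\}$. In either case, the pair of first elements takes four values as the ordering varies. This pair is determined by the setting, so all four settings occur.
\end{proof}

\subsection{Conclusion}

Parts (i) and (ii) of Theorem~\ref{T_precise} follow from Lemmas~\ref{L_rigid} and~\ref{L_fold} and Propositions~\ref{P_limit}, \ref{P_unique} and~\ref{P_all}. These results also show that the snake encodings are exactly the limits of typical encodings. With Proposition~\ref{P_uniform}, this gives (iii).

For (iv), the bound $k\leq2$ is Proposition~\ref{P_forks}. Write $C^u$ for the set $C$ of a typical encoding based at $u$. Considering upstream points, we see that
\[
\{k\geq1\}=\bigcup_{u\in A}C^u.
\]
Each $C^u$ is a countable union of branches, so it has dimension at most $2$ by (E2). By Lemma~\ref{L_shadow}, a branch admits a $1$-Lipschitz map onto the tree coded by its labels. For Brownian labels this tree has dimension $2$, which gives the lower bound.

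The image of a branch point of $\cT_f$, in the encoding based at $u$, has three geodesics to $u$. By (R2), they merge at two distinct points, which are forks of that image. So $\{k=2\}$ is dense.

Finally, suppose that $k(x)=2$. The set $\{\Phi_1=\Phi_2=\Phi_3\}$ is defined by the equations
\[
\ell_{q_j}+d(q_j,u_i)=\ell_{q_l}+d(q_l,u_i),\qquad j,l\in J_i,\quad i=1,2.
\]
We can choose $u_i\in A$, and each $q_j$ among the countably many non-leaves at rational height in the geodesic trees based in $A$. So only countably many such sets arise. Each has countably many isolated points, and $x$ is one of them by Lemma~\ref{L_orders}. Hence $\{k=2\}$ is countable. \qed

\end{document}
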